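\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\inte}{\operatorname{int}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\title{Zeros of polynomials orthogonal on several arcs and on arbitrary closed subsets of the unit circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the accumulation points in the open unit disk of the zeros of polynomials orthogonal with respect to an arbitrary measure on the unit circle. First we show that every such point $z$ satisfies a polygon inequality: with lengths measured by $|dt|/|t-z|$, no gap of the essential support is longer than the rest of the set where the weight vanishes. Then we prove the converse for every weight which is positive almost everywhere on finitely many arcs, or on a homogeneous set, with rationally independent harmonic measures. For two arcs the inequalities describe the curve found by Lukashov and Peherstorfer; for three or more arcs the zeros fill a set with interior points. Finally, the inequalities are shown to be best possible for every essential support and every set of positivity of the weight.
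\end{abstract}

\section{Introduction}

Let $\D$ be the open unit disk, let $m$ be normalized Lebesgue measure on $\T=\partial\D$, and let $d\mu=w\,dm+d\mu_s$ be a finite positive measure on $\T$ with infinite support. Put
$$E=\{\text{non-isolated points of }\operatorname{supp}\mu\},\qquad \Sigma=\{t\in E:w(t)>0\}.$$
We call $E$ the essential support and the components of $G=\T\setminus E$ its gaps. By $P_n$ we denote the monic orthogonal polynomials, and by $Z(\mu)$ the set of points of $\D$ each neighbourhood of which contains a zero of $P_n$ for infinitely many $n$. For $z\in\D$ let
$$\nu_z(A)=\int_A\frac{dm(t)}{|t-z|},$$
and put
\begin{equation}\label{Lambda}
\Lambda(E,\Sigma)=\{z\in\D:\ 2\nu_z(I)\le\nu_z(\T\setminus\Sigma)\ \text{ for every gap } I\}.
\end{equation}
We write $\Lambda(E)=\Lambda(E,E)$. Thus $z\in\Lambda(E)$ means that no gap is longer, in the sense of $\nu_z$, than all the other gaps together.

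First we prove that
$$Z(\mu)\subseteq\Lambda(E,\Sigma)\quad\text{for every measure }\mu .$$
Next let $E\neq\T$ consist of finitely many arcs. We show that $Z(\mu)=\Lambda(E)$ holds for \emph{all} measures with essential support $E$ and $w>0$ a.e.\ on $E$ if and only if the harmonic measures of the arcs are rationally independent. The ``if'' part holds for all homogeneous sets, Cantor sets included. No smoothness or Szeg\H{o} condition is needed, and the singular part is unrestricted. These statements form Theorem \ref{main}. Finally, for every prescribed $E$ and $\Sigma$ we construct a measure with $Z(\mu)=\Lambda(E,\Sigma)$ (Theorem \ref{sharp}). So \eqref{Lambda} is the exact restriction which $E$ and $\Sigma$ impose on $Z(\mu)$.

Let us recall what is known. By Fej\'er's theorem \cite{fej} the zeros lie in the convex hull of the support, and they may be dense in it \cite[Section 2.1]{statot}; this corresponds to $\Sigma=\emptyset$. They may be dense in the whole disk \cite{alfvig}, and in fact every relatively closed subset of $\D$ is $Z(\mu)$ for some $\mu$ \cite{simtot}. If $E\ne\T$, the accumulation points on the circle are just the points of the support (see the discussion in \cite{simtot}), so only the open disk has to be considered.

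The closest earlier work is that of Lukashov and Peherstorfer \cite{lukpeh}. They treat two arcs and weights with square root singularities divided by a trigonometric polynomial, with possible point masses. By means of elliptic functions they find an analytic curve which contains $Z(\mu)$. It equals $Z(\mu)$ when the harmonic measures are irrational, and $Z(\mu)$ is finite otherwise. For more arcs, the limiting behaviour of $P_n$ is described through reproducing kernels by Widom \cite{wid} for smooth weights, and by the results of Peherstorfer and Yuditskii \cite{pehyud} and of Breuer, Ryckman and Zinchenko \cite{brz} for weights positive almost everywhere. To our knowledge the set swept out by the zeros of these kernels has not been determined before. For periodic reflection coefficients $Z(\mu)$ is finite \cite{sim3}; the limit points of the reflection coefficients on several arcs were studied by Lukashov \cite{luk}.

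The results should be compared with those of Peherstorfer \cite{peh} for several real intervals, where the zeros fill the gaps if the harmonic measures are independent. On the circle a two-dimensional set appears as soon as there are three arcs. The number of zeros near each arc, which is also computed in \cite{lukpeh,peh}, is not considered here.

\section{Notations -- Examples}

Points of $\D$ are denoted by $\zeta$ or $z$ and points of $\T$ by $t=e^{i\theta}$. A Schur function is a function holomorphic in $\D$ and bounded by one. Let $\mu(\T)=1$, let $p_n$ be the orthonormal polynomials, and let $\alpha_n$ be the reflection coefficients, $P_{n+1}=\zeta P_n-\bar\alpha_nP_n^*$. Put $b_n=P_n/P_n^*$, and let $f_n$ be the Schur function with Schur parameters $\alpha_n,\alpha_{n+1},\dots$. Then
\begin{equation}\label{rec}
b_{n+1}=\frac{\zeta b_n-\bar\alpha_n}{1-\alpha_n\zeta b_n},\qquad
\zeta f_{n+1}=\frac{f_n-\alpha_n}{1-\bar\alpha_nf_n},\qquad \alpha_n=f_n(0).
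\end{equation}
We abbreviate this by $(b_{n+1},f_{n+1})=\tau(b_n,f_n)$. The step $\tau$ is defined and continuous on all pairs $(b,f)$ of Schur functions with $|f(0)|<1$, the topology being that of locally uniform convergence. If $\tilde b_n$ solves the first recursion with any Schur function as initial value, then $\tilde b_n-b_n$ vanishes to order $n$ at the origin, and hence
\begin{equation}\label{forget}
|\tilde b_n(\zeta)-b_n(\zeta)|\le2|\zeta|^n .
\end{equation}
Khrushchev's formula (\cite{khr}, \cite[Section 9.2]{sim}) states that
\begin{equation}\label{khr}
\int\frac{t+\zeta}{t-\zeta}\,|p_n(t)|^2d\mu(t)=\frac{1+\zeta b_nf_n}{1-\zeta b_nf_n}.
\end{equation}
For $n=0$ it gives $w=(1-|f_0|^2)/|1-tf_0|^2$. The limits of convergent subsequences of $(b_n,f_n)$ are called \emph{limit pairs} of $\mu$. They form a nonempty compact set.

For closed $E\subseteq\T$ and a Borel set $\Sigma\subseteq E$ we need two classes.
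\begin{itemize}
\item $\cF(E,\Sigma)$ consists of the functions $F(\zeta)=\int\frac{t+\zeta}{t-\zeta}d\sigma(t)$, with $\sigma$ a probability measure on $E$, whose boundary values are real and $\ge1$ a.e.\ on $\Sigma$.
\item $\cS(E,\Sigma)$ consists of the pairs $(b,f)$ of Schur functions such that $tb=\bar f$ a.e.\ on $\Sigma$ and the representing measure of
\begin{equation}\label{Fbf}
F=\frac{1+\zeta bf}{1-\zeta bf}
\end{equation}
is carried by $E$.
\end{itemize}
For $\Sigma=E$ we write $\cF(E)$ and $\cS(E)$. If $(b,f)\in\cS(E,\Sigma)$, then $tbf=|f|^2$ on $\Sigma$, while $F$ is finite a.e. Hence $|f|<1$ a.e.\ on $\Sigma$, and $F\in\cF(E,\Sigma)$.

A closed set $E$ is \emph{homogeneous} if there is $c>0$ with $m(E\cap J)\ge c\,m(J)$ for all arcs $J$ centred on $E$. A \emph{system of $\ell$ arcs} is a union of $\ell$ disjoint nondegenerate closed arcs, different from $\T$; it is homogeneous. Let $G_0,G_1,\dots$ be the gaps of a homogeneous set $E\neq\T$. For $j\ge1$ let $\omega_j$ be the harmonic measure at $\infty$ of the part of $E$ which lies counterclockwise from $G_0$ to $G_j$. We say that $E$ has \emph{independent harmonic measures} if $1,\omega_1,\omega_2,\dots$ are linearly independent over $\mathbb Q$. For a system of arcs this means that the harmonic measures of the arcs themselves are linearly independent over $\mathbb Q$.

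\medskip
EXAMPLE 1. The map $t\mapsto(z-t)/(1-\bar zt)$ exchanges the ends of each chord through $z$ and preserves $\nu_z$. So every such chord bisects $\nu_z$, and $2\nu_z(I)>\nu_z(\T)$ holds exactly when $z$ lies strictly between $I$ and its chord. Therefore $\Lambda(E,\emptyset)$ is the part of the convex hull of $E$ which lies in $\D$.

\medskip
EXAMPLE 2. For one arc $\Lambda(E)$ is empty. For two arcs it is given by
$$\int_{G_0}\frac{|dt|}{|t-z|}=\int_{G_1}\frac{|dt|}{|t-z|}.$$
For irrational harmonic measures, comparison of Theorem \ref{main} with \cite[Theorem 3]{lukpeh} shows that this is an equation for the curve found there.

\medskip
EXAMPLE 3. Let $E$ be a system of $\ell\ge2$ arcs. The open sets
$$U_j=\{z\in\D:2\nu_z(G_j)>\nu_z(G)\}$$
are disjoint. They are nonempty, since $\nu_z(G_j)\to\infty$ as $z$ tends radially to a point of $G_j$, while $\nu_z(G\setminus G_j)$ stays bounded. So $U_0$ has a boundary point $z$ in $\D$, and there
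\begin{equation}\label{wall}
z\in\Lambda(E),\qquad 2\nu_z(I)=\nu_z(G)\ \text{ for some gap } I .
\end{equation}
If $\ell\ge3$, the relative closures of the $U_j$ are disjoint too and cannot cover $\D$. Hence $\Lambda(E)$ has interior points.

\section{The basic results}

The first lemma reduces the problem to one on the class $\cS(E,\Sigma)$. Part a) is the circle version \cite{brz} of Remling's theorem \cite{rem}, which rests on an idea of Breimesser and Pearson \cite{brp}. We include a short form of their argument.

\begin{lemma}\label{limit}
a) Every limit pair of $\mu$ belongs to $\cS(E,\Sigma)$.

b) If $E\ne\T$, then $z\in Z(\mu)$ if and only if $b(z)=0$ for some limit pair $(b,f)$.
\end{lemma}

{\bf Proof ad a).} A compact subset of a gap contains only finitely many points of the support, and at each of them $p_n\to0$ by Bessel's inequality. So by \eqref{khr} the measure of the function \eqref{Fbf} is carried by $E$.

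Since $|f_0|<1$ a.e.\ on $\Sigma$, we can split $\Sigma$, up to a null set, into countably many sets $A$ on each of which $\overline{tf_0(t)}$ is within pseudohyperbolic distance $\varepsilon$ of a constant $c\in\D$. Let $\tilde b_n$ solve the first recursion in \eqref{rec} with $\tilde b_0=c$. For a.e.\ $t$ the sequence $\overline{tf_n(t)}$ solves the same recursion, and for $|t|=1$ each step is an automorphism of $\D$. Hence $|\tilde b_n-\overline{tf_n}|\le2\varepsilon$ a.e.\ on $A$ for all $n$. Along the subsequence considered, $f_n\to f$ and, by \eqref{forget}, $\tilde b_n\to b$ locally uniformly, hence weak-$*$ in $L^\infty(m)$. Thus $|b-\overline{tf}|\le2\varepsilon$ a.e.\ on $A$, and $\varepsilon$ was arbitrary.

{\bf Proof ad b).} The function \eqref{Fbf} is purely imaginary on a gap, so $b\not\equiv0$. Now apply Hurwitz's theorem and the normality of $(b_n,f_n)$. $\Box$

\medskip
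For the rest of this section fix $z\in\D$ and put
$$Q(\zeta)=\zeta(\zeta-z)(1-\bar z\zeta).$$
We have $Q(t)=t^2|t-z|^2$, and near $\T$ we use the branch of $\sqrt Q$ which equals $t|t-z|$ on $\T$. If $b(z)=0$, then the function \eqref{Fbf} satisfies
\begin{equation}\label{div}
(F-1)/Q\ \text{ is holomorphic in }\D .
\end{equation}
We now construct functions with this property which serve for comparison. The construction is a two-sheeted variant of the classical exponential representation of a function of positive real part by its argument; for the use of that representation with reflectionless measures see \cite{polrem}.

\begin{lemma}\label{theta}
Let $I$ be an open arc with distinct endpoints. Let $\xi$ be measurable, with $\xi=\pi/2$ on $I$, $-\pi/2\le\xi\le0$ elsewhere, and $\int\xi\,d\nu_z=0$. Put
$$C(\zeta)=\frac1\zeta\int\frac{t+\zeta}{t-\zeta}\,\xi(t)\,d\nu_z(t),\qquad \Theta=i\sqrt Q\,C ,$$
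so that $\Theta$ is defined in $\D$ up to sign. Then the following statements hold.

a) $\Im\Theta=\xi$ a.e.\ on $\T$, and $|\Im\Theta|\le\pi/2$ in $\D$.

b) $C$ is an outer function. If $|\xi|\ge\delta>0$, then $|C|\ge\delta/2$ in $\D$.

c) $\cosh\Theta$ is holomorphic in $\D$, has nonnegative real part and satisfies \eqref{div}. The function $\sinh\Theta/\sqrt Q$ is holomorphic in $\D$, and its modulus is at least $\frac2\pi|C|$.
\end{lemma}

{\bf Proof ad a).} The integral vanishes at $0$, so $C\in H^2$, and $\Re(tC)=\xi/|t-z|$ a.e. On $\T$ we have $\Theta=i|t-z|\,tC$, which gives the first claim. The function $|\Im\Theta|$ is single-valued and subharmonic in $\D$, and $|\Im\Theta(rt)|\to|\xi(t)|$ in $L^2(m)$ as $r\to1$. This gives the second claim.

{\bf Proof ad b).} Let $q$ be a quadratic polynomial which vanishes at the ends of $I$ and for which $q(t)/t$ is positive on $I$ and negative outside $\bar I$. Then $qC\in H^2$, and
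$$\Re(qC)=\frac{q(t)}t\,\frac{\xi(t)}{|t-z|}\ge0\quad\text{a.e.\ on }\T,$$
with strict inequality on $I$. So $qC$ has positive real part in $\D$ and is outer. Hence $C$ is outer. The bound follows from $|C|\ge|\xi|/2$ on $\T$.

{\bf Proof ad c).} The functions $(\cosh\Theta-1)/\Theta^2$ and $\sinh\Theta/\Theta$ are entire functions of $\Theta^2=-QC^2$. In the strip $|\Im\Theta|\le\pi/2$ we have $\Re\cosh\Theta\ge0$ and $|\sinh\Theta|\ge\frac2\pi|\Theta|$. $\Box$

\medskip
The results on zeros all rest on the following theorem.

\begin{theorem}\label{basic}
a) If some $F\in\cF(E,\Sigma)$ satisfies \eqref{div}, then $z\in\Lambda(E,\Sigma)$.

b) If $E$ is a system of arcs and $z\in\Lambda(E)$, then some $F\in\cF(E)$ satisfies \eqref{div}.

c) If in b) the point $z$ satisfies \eqref{wall}, then $F$ is unique.
\end{theorem}

{\bf Proof ad a).} Suppose that $2\nu_z(I_0)>\nu_z(\T\setminus\Sigma)$ for a gap $I_0$. For an arc $I\subseteq I_0$ and $0<\delta<\pi/2$ put
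$$\xi=\pi/2\ \text{ on } I,\qquad \xi=-\delta\ \text{ on }\Sigma,\qquad \xi=-\pi/2\ \text{ on } N=\T\setminus(I\cup\Sigma).$$
Then
$$\int\xi\,d\nu_z=\frac\pi2\bigl(2\nu_z(I)-\nu_z(\T\setminus\Sigma)\bigr)-\delta\nu_z(\Sigma).$$
Fix $\delta$ so small that this is positive for $I=I_0$. It becomes negative when $I$ shrinks to the midpoint of $I_0$. So it vanishes for some $I$ with $\bar I\subset I_0$, and Lemma \ref{theta} applies.

Next we make $F$ bounded. On $\bar I$ the function $F$ is analytic and purely imaginary, say with $|F|<M$. The function
$$\phi(x)=\frac{cx}{1+\sqrt{1+x^2/M^2}},\qquad c>0\ \text{ such that }\ \phi(1)=1,$$
maps the right half-plane onto a right half-disk. It increases on $(0,\infty)$ and maps $i[-M,M]$ into $i\mathbb R$. Replacing $F$ by $\phi\circ F$ we may thus assume that $F$ is bounded, that $\Re F\ge0$, that $\Re F=0$ on $I$ and $F\ge1$ a.e.\ on $\Sigma$, and that \eqref{div} holds.

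Now consider
$$Y=\frac{\zeta\,(F-\cosh\Theta)}{\sqrt Q\,\sinh\Theta}
=\zeta\cdot\frac{F-\cosh\Theta}{Q}\cdot\frac{\sqrt Q}{\sinh\Theta}.$$
By \eqref{div} and Lemma \ref{theta}, $Y$ is holomorphic in $\D$ and $Y(0)=0$. Near $\T$ the function $\sinh\Theta$ is bounded away from zero, and $|\cosh\Theta|\le1+|\sinh\Theta|$. Hence $Y$ is bounded, and so
\begin{equation}\label{meanY}
\int\Im Y\,dm=0 .
\end{equation}
On $\T$ write $\Theta=x+i\xi$. A direct computation gives, almost everywhere,
$$|t-z|\,\Im Y=\Im\frac{F-\cosh\Theta}{\sinh\Theta}=
\begin{cases}
0&\text{on } I,\\[2pt]
\Re F/\cosh x&\text{on } N,\\[2pt]
\sin\delta\,(F\cosh x-\cos\delta)/|\sinh\Theta|^2&\text{on }\Sigma .
\end{cases}$$
Thus $\Im Y\ge0$, with strict inequality wherever $\Re F>0$. Since $\int\Re F\,dm=1$, this contradicts \eqref{meanY}.

\medskip
{\bf Proof ad b).} Let $E$ have $\ell$ arcs. By Example 2, $\ell\ge2$. Let $R$ be a polynomial of degree $2\ell$ which vanishes at the endpoints of $E$ and for which $e^{-i\ell\theta}R(e^{i\theta})>0$ on $\inte E$. Fix a branch of $\sqrt R$ in $\D$ and put $r(\theta)=e^{-i\ell\theta/2}\sqrt{R(e^{i\theta})}$. Then $r$ is real on $E$ and imaginary on $G$, and $r/|r|$ is multiplied by $-i$ whenever $\theta$ increases through an endpoint.

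Let $V$ be the real vector space of all functions $T/\sqrt R$, where $T$ is a polynomial of degree at most $\ell$ with $e^{-i\ell\theta/2}T(e^{i\theta})$ real. Its dimension is $\ell+1$. We claim that
\begin{equation}\label{FV}
\cF(E)=\{F\in V:\ F(0)=1,\ F\ge1\text{ on }\inte E\}.
\end{equation}
The functions in $V$ belong to $H^1$ and are imaginary on $G$, which gives one inclusion. Conversely let $F\in\cF(E)$. In each gap $\Im F$ is strictly monotone. Therefore $\arg F$ is a step function on $\T$ which vanishes on $E$ and jumps by $\pm\pi/2$ at the endpoints. By the exponential representation $F$ is analytic on $\inte E$ and $F\sqrt R$ is bounded. As $e^{-i\ell\theta/2}F\sqrt R$ is real on $\T$, we get $F\in V$.

Let $V_z$ be the set of those $F\in V$ which satisfy \eqref{div}. It is defined by four real affine conditions. By the symmetry of $T$, the homogeneous conditions say that $T=Q\tilde T$, where $\tilde T$ has the same symmetry with $\ell-4$ in place of $\ell$ (and $\tilde T=0$ if $\ell<4$). Hence $V_z$ has at most one element if $\ell=2$, and it is an affine space of dimension $\ell-3$ if $\ell\ge3$.

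For a gap $I$ we apply Lemma \ref{theta} with $\xi=\pi/2$ on $I$, $\xi=0$ on $E$, and $\xi=-\eta$ on $G\setminus I$, where
$$\eta=\frac\pi2\,\frac{\nu_z(I)}{\nu_z(G\setminus I)}\le\frac\pi2 .$$
The last inequality is the hypothesis $z\in\Lambda(E)$. Put $F_I=\cosh\Theta$. The function $\Theta$ is analytic on $\T$ except at the endpoints $e$. There
\begin{equation}\label{log}
\Theta=-\frac{j_e}{\pi}\log(\zeta-e)+O(1),
\end{equation}
where $j_e$ is the jump of $\xi$ at $e$, and $|j_e|\le\pi/2$. So $F_I\sqrt R$ is bounded. Moreover $F_I$ satisfies \eqref{div}, $F_I\ge1$ on $\inte E$, $\Re F_I=0$ on $I$, and $\Re F_I\ge0$ on $G\setminus I$. If $\eta=\pi/2$, then $\Re F_I=0$ on all of $G$ and $F_I\in\cF(E)$. This proves both b) and c) for $\ell=2$.

Let $\ell\ge3$. By \eqref{FV} we have to show that the closed convex sets
$$\{F\in V_z:F(x)\ge1\},\qquad x\in\inte E,$$
have a common point. A nonzero $F\in V$ with $F(0)=0$ is negative somewhere on $\inte E$, since $\int_EF\,dm=0$. By compactness of the unit sphere of the space of such $F$, finitely many of our sets have bounded intersection. So by Helly's theorem it suffices to show that any $\ell-2$ of them have a common point.

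Let $x_k=e^{i\theta_k}$, $k=1,\dots,\ell-2$, be distinct points of $\inte E$ in cyclic order. Put $s(\theta)=\pm\prod_k\sin\frac{\theta-\theta_k}2$, and define the polynomial $U$ by $U(e^{i\theta})=e^{i(\ell-2)\theta/2}s(\theta)$. The function
$$W=\frac{\zeta\sqrt R}{Q\,U}\qquad\text{satisfies}\qquad W(e^{i\theta})=\frac{r(\theta)}{|e^{i\theta}-z|^2s(\theta)}.$$
It is real on $E$, and as a function of $\theta$ it has real residues $c_k\ne0$ at the $\theta_k$. On $G$ write $W=i\rho$ with $\rho$ real.

Let $F\in V_z$ or $F=F_I$. Then $(F-1)W$ is holomorphic in $\D$, vanishes at $0$, is real on $E$, and is bounded near the endpoints. Its integral with respect to $\theta$ over $\T$, indented into $\D$ at the $x_k$, is zero. Taking imaginary parts we obtain
\begin{equation}\label{rel}
\pi\sum_kc_k\bigl(F(x_k)-1\bigr)=A+\int_G\rho\,\Re F\,d\theta,\qquad A=-\int_G\rho\,d\theta .
\end{equation}
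For $F\in V_z$ the integral containing $\Re F$ vanishes. The map $F\mapsto(F(x_k)-1)_k$ is injective on $V_z$, because $\tilde T$ cannot have $\ell-2$ zeros. By comparing dimensions, it maps $V_z$ onto the hyperplane
$$\pi\sum_k c_ky_k=A .$$
We need a point of this hyperplane with all $y_k\ge0$. If the $c_k$ are not all of one sign, there is such a point.

Otherwise choose the sign of $s$ so that all $c_k>0$. It remains to prove $A\ge0$. Now $W>0$ just after each $x_k$ and $W<0$ just before it. Between one point $x_k$ and the next, $W/|W|$ takes the values $1,-i,-1,i,1,\dots$ on the successive pieces of $E$ and $G$. Hence each of the $\ell-2$ arcs of $\T\setminus\{x_k\}$ contains an odd number of gaps, and on these gaps $\rho$ has the signs $-,+,-,\dots$. There are $\ell$ gaps in all, so one arc contains three gaps and each of the others contains one. Consequently $\rho>0$ on exactly one gap $I$, and $\rho<0$ on $G\setminus I$. Take $F=F_I$ in \eqref{rel}. The left side is $\ge0$ and the integral is $\le0$. Thus $A\ge0$.

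\medskip
{\bf Proof ad c).} Let $\ell\ge3$, and let $I$ be the gap in \eqref{wall}, so that $\eta=\pi/2$ and $F_I\in\cF(E)$. On each of the $\ell-2$ arcs of $E$ not adjacent to $I$, the function $\Theta$ is real and by \eqref{log} tends to infinity with opposite signs at the two ends. So it has a zero $x_k$ there, and $F_I(x_k)=1$. Consecutive points $x_k$ are separated by one gap or by three. By the sign rule just used, the corresponding $c_k$ have one sign. Formula \eqref{rel} for $F_I$ gives $A=0$. Hence any $F\in\cF(E)\cap V_z$ has $F(x_k)=1$ for all $k$, and $F=F_I$ by injectivity. $\Box$

\begin{corollary}\label{pairs}
Let $E\ne\T$ be homogeneous. Then $z\in\Lambda(E)$ if and only if $b(z)=0$ for some $(b,f)\in\cS(E)$. If $E$ is a system of arcs and \eqref{wall} holds, there are only finitely many such pairs, up to the rotations $(b,f)\mapsto(\lambda b,\bar\lambda f)$, $|\lambda|=1$.
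\end{corollary}

{\bf Proof.} The ``if'' part is Theorem \ref{basic} a). For the converse let first $E$ be a system of arcs, and take $F$ from Theorem \ref{basic} b). By \eqref{FV} the Schur function $u=(F-1)/(F+1)$ is algebraic, and $u\not\equiv0$. So $u=\zeta BO$ with $B$ a finite Blaschke product and $O$ outer, and $B(z)=0$ by \eqref{div}. Put $b=B\sqrt O$ and $f=\sqrt O$. On $E$ we have $tbf=u=|u|=|f|^2$, that is, $tb=\bar f$. Thus $(b,f)\in\cS(E)$ and $b(z)=0$.

Any pair in $\cS(E)$ with the same $F$ has $|b|=|f|$ a.e.\ on $E$ and $|b|=|f|=1$ a.e.\ on $G$. So its outer factors are constant multiples of $\sqrt O$, and its inner factors divide $B$. Together with Theorem \ref{basic} c) this proves the last statement.

If $E$ has infinitely many gaps, order them by decreasing $\nu_z$ and keep the first $n\ge2$. If the first is now longer than the others together, shorten it until equality holds; the length removed tends to $0$ as $n\to\infty$. The complement is a system of arcs $E_n\supset E$ with $z\in\Lambda(E_n)$. Choose pairs in $\cS(E_n)$ whose first function vanishes at $z$, and let $(b,f)$ be a limit of a subsequence. The relation $tb=\bar f$ on $E$ is preserved by weak-$*$ convergence. The limit measure is carried by $E$, since each compact subset of $G$ misses $E_n$ for large $n$. So $(b,f)\in\cS(E)$ and $b(z)=0$. $\Box$

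\section{Behaviour of zeros}

We use the parametrization of $\cS(E)$ due to Peherstorfer and Yuditskii \cite{pehyud}; for systems of arcs see also \cite{gerjoh} and the account in \cite{cev}. It represents $f$ as a unimodular constant times a quotient of reproducing kernels of a character-automorphic Hardy space on $\bar{\mathbb C}\setminus E$, and the Schur algorithm shifts the character by that of the Green's function. We need it in the following form.

\begin{lemma}[\cite{pehyud}]\label{torus}
Let $E\ne\T$ be homogeneous, let $\mathbf T$ be the product of copies of $\mathbb R/\mathbb Z$ indexed by the gaps $G_j$, $j\ge1$, and let $\omega=(\omega_j)\in\mathbf T$. Then $\tau$ maps $\cS(E)$ into itself, and there is a continuous map $\chi$ of $\cS(E)$ onto $\mathbf T$ such that $\chi\circ\tau=\chi+\omega$. The fibres of $\chi$ are the circles $\{(\lambda b,\bar\lambda f):|\lambda|=1\}$.
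\end{lemma}

\begin{theorem}\label{main}
a) For every measure $\mu$ on $\T$ with infinite support,
$$Z(\mu)\subseteq\Lambda(E,\Sigma).$$

b) Let $E\ne\T$ be a system of arcs, or more generally a homogeneous set, with independent harmonic measures. Then
$$Z(\mu)=\Lambda(E)$$
for every $\mu$ with essential support $E$ and $w>0$ a.e.\ on $E$.

c) Let $E$ be a system of arcs whose harmonic measures are not independent. Then there is a measure $\mu$ with essential support $E$ and $w>0$ a.e.\ on $E$ for which $Z(\mu)\ne\Lambda(E)$.
\end{theorem}

{\bf Proof ad a).} If $E=\T$ there is nothing to prove. Otherwise let $z\in Z(\mu)$. By Lemma \ref{limit} there is $(b,f)\in\cS(E,\Sigma)$ with $b(z)=0$. The function \eqref{Fbf} belongs to $\cF(E,\Sigma)$ and satisfies \eqref{div}, so Theorem \ref{basic} a) applies.

{\bf Proof ad b).} The set $L$ of limit pairs is a nonempty compact subset of $\cS(E)$. Its elements have $|f(0)|<1$, so $\tau(L)\subseteq L$. Hence $\chi(L)$ is closed and is mapped into itself by the translation by $\omega$. By Kronecker's theorem $\chi(L)=\mathbf T$.

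Let $z\in\Lambda(E)$. By Corollary \ref{pairs} there is $(b,f)\in\cS(E)$ with $b(z)=0$. The set $L$ meets the fibre of this pair, so $(\lambda b,\bar\lambda f)\in L$ for some $\lambda$. By Lemma \ref{limit} b), $z\in Z(\mu)$.

{\bf Proof ad c).} Here $\ell\ge2$, and the closure $\Gamma$ of $\mathbb Z\omega$ is a proper closed subgroup of the torus $\mathbf T$, hence nowhere dense. By Example 3 there is a point $z$ satisfying \eqref{wall}. By Corollary \ref{pairs}, $\chi$ takes only finitely many values $\chi_1,\dots,\chi_N$ on the pairs whose first function vanishes at $z$. Choose $(b,f)\in\cS(E)$ with
$$\chi(b,f)\notin\bigcup_i(\chi_i+\Gamma),$$
and let $\mu$ be the measure with $f_0=f$.

Since $|f|<1$ a.e.\ on $E$, we have $w>0$ a.e.\ on $E$. By the factorization in the proof of Corollary \ref{pairs}, $f$ is analytic and unimodular on the gaps, so the essential support is $E$. By \eqref{forget} the limit pairs of $\mu$ are limit points of the orbit $\tau^n(b,f)$. Their images under $\chi$ thus lie in $\chi(b,f)+\Gamma$, which contains no $\chi_i$. Lemma \ref{limit} b) gives $z\notin Z(\mu)$. $\Box$

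\medskip
Part a) cannot be improved for any choice of $E$ and $\Sigma$. As in \cite{statot,simtot} we add small point masses step by step; the zeros are supplied by part b).

\begin{theorem}\label{sharp}
Let $E\subseteq\T$ be closed and nonempty, and let $\Sigma\subseteq E$ be a Borel set. Then there is a measure $\mu$ with essential support $E$, with $\{w>0\}=\Sigma$ up to a null set, and with
$$Z(\mu)=\Lambda(E,\Sigma).$$
\end{theorem}

{\bf Proof.} Let $E^\varepsilon$ be the open $\varepsilon$-neighbourhood of $E$ in $\T$. We claim that
\begin{quote}
{\bf A}: For $z\in\Lambda(E,\Sigma)$ and $\varepsilon>0$ there is a system of arcs $E'\subset E^\varepsilon$ with independent harmonic measures such that $m(\Sigma\setminus E')<\varepsilon$ and $z\in\Lambda(E')$.
\end{quote}
Put $M=\nu_z(\T\setminus\Sigma)$. If $M=0$, then $E=\T$ and we remove a short arc from $\Sigma$. So we may assume $M>0$. The set $\T\setminus E^\varepsilon$ has finitely many components. Each is a compact part of a gap and therefore has $\nu_z$-measure less than $M/2$. Hence there are a finite set $X\subset E^\varepsilon$ and $\kappa>0$ such that every component of $\T\setminus X$ has $\nu_z$-measure less than $M/2-\kappa$.

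Choose a finite union $E'\subset E^\varepsilon$ of nondegenerate closed arcs which contains $X$ and approximates $\Sigma$ in measure so well that $m(\Sigma\setminus E')<\varepsilon$ and $\nu_z(\T\setminus E')>M-\kappa$. Every gap $I$ of $E'$ then satisfies
$$2\nu_z(I)<\nu_z(\T\setminus E').$$
These strict inequalities persist under small changes of the endpoints.

The harmonic measures of the arcs are real analytic functions on the connected space of systems of $\ell$ cyclically labelled arcs. No nontrivial rational linear relation between them holds identically, since the harmonic measure of one arc tends to $1$ when the others shrink to points. So each such relation holds on a null set only, and an arbitrarily small change of the endpoints makes the harmonic measures independent. This proves {\bf A}.

If $\Lambda(E,\Sigma)$ is empty, then by Theorem \ref{main} a) any measure with the given $E$ and $\Sigma$ will do. One is obtained from $1_\Sigma m$ by adding masses at a sequence of distinct points whose set of limit points is $E$.

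Otherwise let $(z_k)$ run infinitely often through each point of a countable dense subset of $\Lambda(E,\Sigma)$. Give the finite positive measures the weak-$*$ topology. We construct closed sets $\cU_0\supset\cU_1\supset\cdots$, integers $n_1<n_2<\cdots$, and measures
$$\mu_k=w_km+\pi_k\in\inte\cU_k .$$
Here $0<w_k\le1$ on $\Sigma$, $w_k=0$ elsewhere, and $\pi_k$ is a finite sum of point masses. For $k\ge1$ we require that, for every measure in $\cU_k$, the polynomial $P_{n_k}$ is well defined and has a zero at distance less than $1/k$ from $z_k$. This is an open condition, since $P_{n_k}$ depends continuously on finitely many moments. We start with $w_0=1_\Sigma$, $\pi_0=0$ and the set $\cU_0$ of measures of mass at most $2$.

Given $\mu_{k-1}$, let $0<\varepsilon\le2^{-k}$, take $E_k=E'$ from {\bf A} for $z_k$ and $\varepsilon$, and put
$$\mu'=1_{E_k}(w_{k-1}+\varepsilon)\,m+\pi_{k-1}.$$
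Since $\|\mu'-\mu_{k-1}\|\le2\varepsilon$, we can fix $\varepsilon$ so that $\mu'\in\inte\cU_{k-1}$. Theorem \ref{main} b) applies to $\mu'$, whose essential support is $E_k$. It yields $n_k>n_{k-1}$ and a closed neighbourhood $\cU_k\subset\cU_{k-1}$ of $\mu'$ with the required property. We obtain $\mu_k$ from $\mu'$ by three changes, each so small that we stay in $\inte\cU_k$:
\begin{itemize}
\item[(i)] replace $\varepsilon1_{E_k}m$ by finitely many point masses on $E_k$;
\item[(ii)] restore a small positive multiple of $w_{k-1}$ on $\Sigma\setminus E_k$, so that $w_k\le w_{k-1}$, with equality on $E_k$;
\item[(iii)] add small masses at finitely many new points of $E^\varepsilon$ such that every point of $E$ is within $2^{-k}$ of one of them.
\end{itemize}

The $w_k$ decrease, the $\pi_k$ increase, and the total masses are bounded. So $\mu_k$ converges in norm to a measure $\mu=wm+\pi$ which lies in every $\cU_k$. Since $\sum m(\Sigma\setminus E_k)<\infty$, the sequence $w_k(t)$ is eventually constant for a.e.\ $t\in\Sigma$, and so $w>0$ a.e.\ on $\Sigma$. The masses added in step $k$ lie within $2^{-k}$ of $E$. Together with (iii) this shows that the essential support is $E$. Finally, $Z(\mu)$ contains every $z_k$ and is closed in $\D$, so it contains $\Lambda(E,\Sigma)$. The reverse inclusion is Theorem \ref{main} a). $\Box$

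\begin{remark}
Let $E$ be a system of arcs, and consider the measures with essential support $E$ and $w>0$ a.e.\ on $E$. By Theorems \ref{main} and \ref{sharp}, $Z(\mu)$ is the same for all of them if and only if the harmonic measures are independent. In particular, the finiteness of $Z(\mu)$ for rational harmonic measures, proved in \cite{lukpeh} for the weights considered there, does not extend to this class.
\end{remark}

\begin{remark}
For such measures on $\ell$ arcs, every compact subset of $\D$ contains at most $\ell-1$ zeros of $P_n$ for large $n$. Indeed, for a limit pair, with $F=T/\sqrt R$, the zeros of $\zeta bf$ are zeros of $T^2-R$. This polynomial is nonzero and selfreciprocal of formal degree $2\ell$, so it has at most $\ell$ zeros in $\D$. Thus for $\ell\ge3$ a set with interior points is filled by at most $\ell-1$ wandering zeros.
\end{remark}

\begin{remark}
We have $b_{n+1}(0)=-\bar\alpha_n$ and $\nu_0=m$. Hence, under the assumptions of Theorem \ref{main} b), $\liminf|\alpha_n|=0$ if and only if no gap is longer than all the other gaps together, in ordinary arc length. This decides when the interval of limit points of $(|\alpha_n|)$ found in \cite{luk} contains zero.
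\end{remark}

\begin{thebibliography}{99}
\bibitem{alfvig} M.P. Alfaro and L. Vigil, Solution of a problem of P. Tur\'an on zeros of orthogonal polynomials on the unit circle, J. Approx. Theory 53 (1988), 195--197.
\bibitem{brp} S.V. Breimesser and D.B. Pearson, Asymptotic value distribution for solutions of the Schr\"odinger equation, Math. Phys. Anal. Geom. 3 (2000), 385--403.
\bibitem{brz} J. Breuer, E. Ryckman and M. Zinchenko, Right limits and reflectionless measures for CMV matrices, Comm. Math. Phys. 292 (2009), 1--28.
\bibitem{cev} J.S. Christiansen, B. Eichinger and T. VandenBoom, Finite-gap CMV matrices: periodic coordinates and a Magic Formula, Int. Math. Res. Not. (2021); arXiv:1902.05850.
\bibitem{fej} L. Fej\'er, \"Uber die Lage der Nullstellen von Polynomen, die aus Minimumforderungen gewisser Art entspringen, Math. Ann. 85 (1922), 41--48.
\bibitem{gerjoh} J.S. Geronimo and R. Johnson, An inverse problem associated with polynomials orthogonal on the unit circle, Comm. Math. Phys. 193 (1998), 125--150.
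\bibitem{khr} S. Khrushchev, Schur's algorithm, orthogonal polynomials, and convergence of Wall's continued fractions in $L^2(\T)$, J. Approx. Theory 108 (2001), 161--248.
\bibitem{luk} A.L. Lukashov, Circular parameters of polynomials orthogonal on several arcs of the unit circle, Sb. Math. 195 (2004), 1639--1663.
\bibitem{lukpeh} A.L. Lukashov and F. Peherstorfer, Zeros of polynomials orthogonal on two arcs of the unit circle, J. Approx. Theory 132 (2005), 42--71.
\bibitem{peh} F. Peherstorfer, Zeros of polynomials orthogonal on several intervals, Int. Math. Res. Not. (2003), 361--385.
\bibitem{pehyud} F. Peherstorfer and P. Yuditskii, Almost periodic Verblunsky coefficients and reproducing kernels on Riemann surfaces, J. Approx. Theory 139 (2006), 91--106.
\bibitem{polrem} A. Poltoratski and C. Remling, Reflectionless Herglotz functions and Jacobi matrices, Comm. Math. Phys. 288 (2009), 1007--1021.
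\bibitem{rem} C. Remling, The absolutely continuous spectrum of Jacobi matrices, Ann. of Math. 174 (2011), 125--171.
\bibitem{sim} B. Simon, Orthogonal Polynomials on the Unit Circle, Parts 1 and 2, Amer. Math. Soc., Providence, 2005.
\bibitem{sim3} B. Simon, Fine structure of the zeros of orthogonal polynomials, III. Periodic recursion coefficients, Comm. Pure Appl. Math. 59 (2006), 1042--1062.
\bibitem{simtot} B. Simon and V. Totik, Limits of zeros of orthogonal polynomials on the circle, Math. Nachr. 278 (2005), 1615--1620.
\bibitem{statot} H. Stahl and V. Totik, General Orthogonal Polynomials, Cambridge University Press, 1992.
\bibitem{wid} H. Widom, Extremal polynomials associated with a system of curves in the complex plane, Adv. Math. 3 (1969), 127--232.
\end{thebibliography}

\end{document}
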